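\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{a4wide}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\heps}{\hat{\varepsilon}}

\title{A Short Proof of the Tail Bounds\\ for Dispersion on the Complete Graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the dispersion process of Cooper, McDowell, Radzik, Rivera and Shiraga, $M$ particles start on one vertex of a graph, and in each round all particles that share a vertex jump to random neighbours. For the complete graph on $n$ vertices and $M=(1+\eps)n/2$ with $\eps=o(1)$, De Ambroggio, Makai and Panagiotou bounded both tails of the time until every particle is alone, below, inside and above the critical window $|\eps|=O(n^{-1/2})$.

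We give a short proof of all of these bounds. The upper tail follows from two applications of Jensen's inequality. The lower tail follows from one backward induction with a test function that is an exponential plus a linear term. Apart from elementary inequalities, the only outside tool is the bounded differences inequality.
\end{abstract}

\section{Introduction}

The \emph{dispersion process} of Cooper, McDowell, Radzik, Rivera and Shiraga~\cite{CMRRS18} describes how a crowd of particles spreads over a graph. Call a particle \emph{happy} when it has a vertex to itself and \emph{unhappy} when it does not. All $M\ge2$ particles begin on a common vertex. In each round the unhappy ones make independent random walk steps while the happy ones wait. The \emph{dispersion time} is the number of rounds until all particles are happy.

On the complete graph with $n$ vertices this time is typically at most logarithmic if $M/n$ is bounded away from $1/2$ from below, and at least exponential if it is bounded away from $1/2$ from above~\cite{CMRRS18}. The passage between the two regimes was worked out by De Ambroggio, Makai and Panagiotou~\cite{DMP23}. With $M=(1+\eps)n/2$, they found the orders $|\eps|^{-1}\ln(\eps^2n)$, $n^{1/2}$ and $\eps^{-1}e^{\Theta(\eps^2n)}$ below, inside and above a window of width $n^{-1/2}$ around $\eps=0$, together with tail bounds.

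The purpose of this paper is to derive their two main theorems by a much shorter route, which needs no drift theorem, no auxiliary stopping times and no exceptional events.

\paragraph{Model \& Results.}
As in~\cite{DMP23}, an unhappy particle picks its destination uniformly among all $n$ vertices. Let $U_t$ count the unhappy particles after $t$ rounds, so that $U_0=M$, and put
\[
    T_{n,M}\coloneqq\min\{t\in\mathbb{N}_0:U_t=0\}.
\]
In both theorems $M=(1+\eps)n/2$ is an integer, $\eps=\eps(n)=o(1)$ and $|\eps|<1/9$. They are Theorems~1.1 and~1.2 of~\cite{DMP23}.

\begin{thm}\label{thm:upper}
For an absolute constant $C>0$, all large $n$ and every $A\ge1$,
\begin{alignat*}{2}
    \Prob\big(T_{n,M}>AC|\eps|^{-1}\ln(\eps^2n)\big)&\le e^{-A} &\qquad&\text{if }\eps<-en^{-1/2},\\
    \Prob\big(T_{n,M}>ACn^{1/2}\big)&\le e^{-A} &&\text{if }|\eps|\le en^{-1/2},\\
    \Prob\big(T_{n,M}>A\eps^{-1}e^{C\eps^2n}\big)&\le e^{-A} &&\text{if }\eps>en^{-1/2}.
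\end{alignat*}
\end{thm}

\begin{thm}\label{thm:lower}
For an absolute constant $c>0$, all large $n$ and every $A\ge1$, and with $k_0\coloneqq e^{c\eps^2n}$,
\begin{alignat*}{2}
    \Prob\big(T_{n,M}\le c|\eps|^{-1}\ln(\eps^2n)/A\big)&\le e^{-A} &\qquad&\text{if }\eps<-en^{-1/2},\\
    \Prob\big(T_{n,M}\le cn^{1/2}/A\big)&\le e^{-A} &&\text{if }|\eps|\le en^{-1/2},\\
    \Prob\big(T_{n,M}<\eps^{-1}k_0/A\big)&\le A^{-1} &&\text{if }\eps>en^{-1/2}\text{ and }A\le k_0,\\
    \Prob\big(T_{n,M}<\eps^{-1}k_0/A\big)&\le e^{-A\eps^2n/k_0} &&\text{if }\eps>en^{-1/2}\text{ and }A>k_0.
\end{alignat*}
\end{thm}

Our proof of the first two bounds in Theorem~\ref{thm:lower} gives $e^{-A^2}$ in place of $e^{-A}$. The last bound has no adjustable constant in front of its exponent. Proposition~4.1 of~\cite{DMP23} gives it with an extra factor $2^{-18}$ there, whereas we prove it exactly as displayed. This is why we track numerical constants in Section~\ref{sec:lower}. It is also the only place where $\eps=o(1)$ is needed: all other bounds hold whenever $|\eps|\le1/9$ and $n\ge100$.

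\paragraph{Directions for Future Research.}
The argument below compares different starting states of one chain and never different values of $M$. It therefore leaves open the conjecture of~\cite{DMP23} that $T_{n,M}$ is stochastically increasing in $M$. It would also be interesting to know whether finer test functions give the precise exponent of $T_{n,M}$ above the window.

\paragraph{Related Work.}
Inside the window, De Ambroggio, Makai, Panagiotou and Steibel~\cite{DMPS24} showed that $n^{-1/2}T_{n,M}$ converges to the absorption time of a logistic Feller diffusion. They quote the tail bounds of~\cite{DMP23} to obtain convergence of moments. Hallmann, Lakis and Makai~\cite{HLM26} proved that the threshold $n/2$ persists on $G(n,1/2)$, and Frieze and Pegden~\cite{FP18} treated the line. Extinction times of the closely related logistic epidemic are studied in~\cite{BHL18,Fox18}.

Several ingredients of our proof come from~\cite{DMP23}, and we reprove them in the form we need. These are the quadratic drift estimates, the comparison from above with binary branching by placing particles one at a time, the restart argument for the upper tail, and the use of bounded differences within a round. Bounding the mean of a logistic chain by Jensen's inequality is a standard device, and so are exponential test functions, see Hajek~\cite{Haj82}. Our choice of parameters in Section~\ref{sec:lower} imitates the survival estimates for branching processes in varying environment that go back to Agresti~\cite{Agr75}.

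\subsection{Main Proof Ideas}

For the upper tail, one logistic recursion $x_{t+1}=x_t(1+\eps-x_t)$ does two jobs. It bounds the mean of $U_t$ by $nx_t$, and it describes the probability that a binary branching process dominating $(U_t)$ survives for $t$ generations. Using the first fact for $t$ rounds and the second for another $t$ rounds shows that, from any state, the process ends within $2t$ rounds with probability at least $e^{-5nx_t^2}$.

The difficulty with the lower tail is that $(U_t)$ resembles a nearly critical branching process only while it stays below some level $K$. In~\cite{DMP23} this is handled by excluding large jumps and by timing and counting the crossings of a strip. We avoid following the trajectory by two observations. First, from \emph{any} state $u\ge k$, a suitable constant multiple of $U_1$ lies below $U_1$ and obeys the Laplace transform bound expected of a branching process with $k$ individuals (Lemma~\ref{lem:rescale}). Second, adding a small linear term to the usual test function $e^{-\theta k}$ makes it increasing for $k\ge K$. An inequality checked for $k\le K$ then extends to all larger $k$ for free (Lemma~\ref{lem:induction}). Two choices of parameters yield all cases of Theorem~\ref{thm:lower}.

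\paragraph{Notation.}
From now on $n\ge100$ and $|\eps|\le1/9$. We write $T\coloneqq T_{n,M}$ and
\[
    \heps\coloneqq\max\{|\eps|,en^{-1/2}\}\le1/2,\qquad D\coloneqq\heps^2n\ge e^2 .
\]
By symmetry $(U_t)$ is a Markov chain on $\{0,\dots,M\}$, absorbed at $0$. In a round from state $u$ there are $M-u$ particles resting on distinct vertices and $u$ \emph{movers} with independent uniform destinations. The symbols $\Prob_u$ and $\E_u$ refer to the chain started at $u$, so $\Prob=\Prob_M$. We use the convention $0^0=1$.

\section{Preliminaries}\label{sec:prelim}

This section concerns a single round. We state the concentration inequality that we use, bound $U_1$ from both sides, and then prove the rescaling lemma on which the lower tail rests.

\subsection{Bounded Differences}

We need McDiarmid's inequality~\cite{McD89} in its exponential moment form, see~\cite[Thm.~6.2 and its proof]{BLM13}.

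\begin{thm}\label{thm:bd}
Let $Y$ be a function of $u$ independent random variables, and suppose that altering any one of them changes $Y$ by at most $d$. Then $\E[e^{\lambda(Y-\E[Y])}]\le e^{\lambda^2ud^2/8}$ for all $\lambda\in\mathbb{R}$.
\end{thm}

\subsection{Bounds for One Round}

\begin{lem}\label{lem:above}
For $u\in\{0,\dots,M\}$ and $z\in[0,1]$,
\[
    \E_u[U_1]\le(1+\eps)u-\frac{u^2}{n}
    \qquad\text{and}\qquad
    \E_u\big[z^{U_1}\big]\ge\Big(1-\frac Mn(1-z^2)\Big)^{u}.
\]
\end{lem}

\begin{proof}
Lift the movers off the graph and let them land in turn. Let $J$ be the number of movers that land on an occupied vertex. Each such landing creates at most two unhappy particles and other landings create none, so $U_1\le2J$. When the $i$-th mover from the end lands, $M-i$ particles are present. Given the earlier landings, it therefore contributes to $J$ with probability at most $(M-i)/n$. Hence $\E_u[2J]\le(2Mu-u^2)/n$. Conditioning successively also gives $\E_u[z^{2J}]\ge(1-(1-z^2)M/n)^u$.
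\end{proof}

\begin{lem}\label{lem:below}
For $u\in\{1,\dots,M\}$,
\[
    \frac{\E_u[U_1]}{u}\ge\max\Big\{1+\eps-\frac{9u}{4n},\ \frac13\Big\}.
\]
\end{lem}

\begin{proof}
Put $h\coloneqq M-u$ and $\rho\coloneqq1-1/n$. Give a mover the score $1$ if another mover has the same destination. Otherwise give it the score $2$ if it lands on a resting particle, and $0$ if it does not. The scores add up to at most $U_1$, so
\[
    \frac{\E_u[U_1]}{u}\ge(1-\rho^{u-1})+\frac{2h}{n}\rho^{u-1}=1-\Big(1-\frac{2h}{n}\Big)\rho^{u-1}.
\]
Since $1-2h/n=2u/n-\eps$ and $1-u/n\le\rho^{u-1}\le1$, the right-hand side is at least $1+\eps-(2+|\eps|)u/n$. This gives the first bound. For the second, Bernoulli's inequality $1-2h/n\le\rho^{2h}$ yields
\[
    (1-2h/n)\rho^{u-1}\le\rho^{M-1}\le e^{-4/9+1/n}\le2/3.\qedhere
\]
\end{proof}

\subsection{Rescaling}

The next lemma lets us treat every state $u\ge k$ as if it were $k$. The number $k$ need not be an integer.

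\begin{lem}\label{lem:rescale}
Let $u\in\{0,\dots,M\}$, $0\le k\le\min\{u,n/45\}$ and $0\le\mu\le1+\eps-9k/(4n)$. Under $\Prob_u$ there is a random variable $X$ with $0\le X\le U_1$ such that
\[
    \E_u[X]=\mu k
    \qquad\text{and}\qquad
    \E_u\big[e^{-\theta X}\big]\le e^{-(\mu\theta-\theta^2/2)k}\quad\text{for all }\theta\ge0.
\]
\end{lem}

\begin{proof}
If $k=0$, take $X=0$. Otherwise let $m\coloneqq\E_u[U_1]>0$. We first show that
\begin{equation}\label{eq:sqrt}
    m\ge\mu\sqrt{ku}.
\end{equation}
Write $j\coloneqq\sqrt{u/k}\ge1$ and $w\coloneqq9k/(4n)\le1/20$. By Lemma~\ref{lem:below}, $m/\sqrt{ku}\ge j\max\{1+\eps-j^2w,1/3\}$. If $j\ge10/3$, this is at least $10/9\ge\mu$. If $j<10/3$, then $(j^2+j+1)w\le16/20<1+\eps$, and so
\[
    j(1+\eps-j^2w)=(1+\eps-w)+(j-1)\big(1+\eps-(j^2+j+1)w\big)\ge\mu .
\]
This proves~\eqref{eq:sqrt}.

Now let $X\coloneqq\alpha U_1$ with $\alpha\coloneqq\mu k/m$. Then $\E_u[X]=\mu k$, and~\eqref{eq:sqrt} says that $\alpha^2\le k/u\le1$. Wherever the other particles are, adding one mover raises the number of unhappy particles by $0$, $1$ or $2$. Thus altering one destination changes $U_1$ by at most $2$, and Theorem~\ref{thm:bd} gives
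\[
    \E_u\big[e^{-\theta X}\big]\le e^{-\theta\mu k+\theta^2\alpha^2u/2}\le e^{-\theta\mu k+\theta^2k/2}.\qedhere
\]
\end{proof}

\section{The Upper Tail}\label{sec:upper}

Theorem~\ref{thm:upper}, with $C=e^{150}$, is contained in the following proposition. To see this, note that $D=e^2$ inside the window and that $8e^{20D}\le e^{21D}$.

\begin{prop}\label{prop:upper}
For every $A\ge1$ we have $\Prob(T>8A\heps^{-1}e^{20D})\le e^{-A}$. If $\eps<-en^{-1/2}$, then also $\Prob(T>8e^5A\heps^{-1}\ln D)\le e^{-A}$.
\end{prop}

Define
\[
    f(x)\coloneqq x(1+\eps-x),\qquad x_0\coloneqq M/n=(1+\eps)/2,\qquad x_{t+1}\coloneqq f(x_t).
\]
On $[0,x_0]$ the function $f$ is concave and strictly increasing, with $f(0)=0$ and $f(x_0)=x_0^2$. In particular $0<x_t\le x_0^2$ for all $t\ge1$.

\begin{lem}\label{lem:jensen}
For every state $u$ and every integer $t\ge1$ we have $\Prob_u(T\le2t)\ge e^{-5nx_t^2}$.
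\end{lem}

\begin{proof}
Let $q_t\coloneqq1-x_t/x_0$, so that $q_0=0$ and $q_{t+1}=1-x_0(1-q_t^2)$. We claim that for all $u$ and all $t\ge0$
\[
    \E_u[U_t]\le nx_t\qquad\text{and}\qquad\Prob_u(T\le t)\ge q_t^{\,u}.
\]
Both statements hold for $t=0$. For the induction step, Lemma~\ref{lem:above} and Jensen's inequality give
\[
    \E_u[U_{t+1}]\le n\,\E_u[f(U_t/n)]\le nf(x_t),
    \qquad
    \Prob_u(T\le t+1)\ge\E_u\big[q_t^{\,U_1}\big]\ge q_{t+1}^{\,u}.
\]
Now let $t\ge1$. The Markov property at time $t$ and a second use of Jensen's inequality show that
\[
    \Prob_u(T\le2t)\ge\E_u\big[q_t^{\,U_t}\big]\ge q_t^{\,nx_t}.
\]
Finally, $q_t\ge1-x_0$, so $-\ln q_t\le(1-q_t)/q_t\le x_t/(x_0(1-x_0))\le5x_t$.
\end{proof}

\paragraph{Proof of Proposition~\ref{prop:upper}.}
Fix an integer $t\ge1$ and put $p\coloneqq e^{-5nx_t^2}$. By Lemma~\ref{lem:jensen}, the chain survives $\lceil A/p\rceil\le2A/p$ consecutive blocks of $2t$ rounds with probability at most $(1-p)^{A/p}$. Hence
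\begin{equation}\label{eq:restart}
    \Prob\big(T>4At\,e^{5nx_t^2}\big)\le e^{-A}.
\end{equation}
It remains to choose $t$. The number $\eps_+\coloneqq\max\{\eps,0\}$ is a fixed point of $f$ below $x_0$, so $d_t\coloneqq x_t-\eps_+$ is positive. Moreover,
\[
    d_{t+1}=d_t-x_t(x_t-\eps)\le d_t-d_t^2\le d_t/(1+d_t).
\]
Thus $1/d_{t+1}\ge1/d_t+1$, and $x_t\le\eps_++1/t$. For $\ell\coloneqq\lceil1/\heps\rceil\le2/\heps$ we get $x_\ell\le2\heps$, and~\eqref{eq:restart} with $t=\ell$ is the first claim.

If $\eps<-en^{-1/2}$, then $x_\ell\le\heps$ and $x_{t+1}\le e^{-\heps}x_t$ for all $t$. So $t\coloneqq\ell+\lceil(\ln D)/(2\heps)\rceil$ satisfies $x_t\le\heps D^{-1/2}=n^{-1/2}$. Since $\ln D\ge2$, it also satisfies $t\le2\heps^{-1}\ln D$. Now~\eqref{eq:restart} gives the second claim.\qed

\section{The Lower Tail}\label{sec:lower}

We derive Theorem~\ref{thm:lower} from one estimate for short times and one for long times. Put
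\[
    \gamma\coloneqq\min\{1,1+\eps\},\qquad B(t)\coloneqq\frac98\cdot\frac{n\gamma^{t+2}}{(t+100)^2}.
\]

\begin{prop}\label{prop:lower}
Let $t\ge1$ be real.
\begin{enumerate}
    \item[(i)] If $B(t)\ge e^2$, then $\Prob(T\le t)\le e^{-B(t)}$.
    \item[(ii)] If $\eps>en^{-1/2}$ and $t\ge1/\eps$, then $\Prob(T\le t)\le\eps t\,e^{-\eps^2n/50}$.
\end{enumerate}
\end{prop}

Both parts are instances of the next lemma. There, $K_r$ is the level at which we cap the number of unhappy particles in round $r$.

\begin{lem}\label{lem:induction}
Let $t\in\mathbb{N}$, $S\ge1$ and $\delta\ge0$. Let $K_0,\dots,K_t\in(0,n/45]$ and $\theta_0,\dots,\theta_t$ satisfy $\theta_rK_r\ge S$ for all $r$. Suppose that for $0\le r<t$
\begin{equation}\label{eq:conditions}
    \mu_r\coloneqq(1+\delta)\frac{K_{r+1}}{K_r}\le1+\eps-\frac{9K_r}{4n}
    \qquad\text{and}\qquad
    \theta_r\le\mu_r\theta_{r+1}-\frac{\theta_{r+1}^2}{2}.
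\end{equation}
Then $\Prob(T\le t)\le(1+S+\delta tS)e^{-S}$.
\end{lem}

\begin{proof}
For real $k\ge0$ define
\[
    F_r(k)\coloneqq e^{-\theta_rk}+\Big(\frac{k}{K_r}+\delta(t-r)\Big)Se^{-S}.
\]
Since $xe^{-x}$ decreases on $[1,\infty)$, we have $\theta_rK_re^{-\theta_rK_r}\le Se^{-S}$. Hence $F_r$ is increasing on $[K_r,\infty)$. We prove by backward induction on $r$ that
\begin{equation}\label{eq:claim}
    \Prob_u(T\le t-r)\le F_r(k)\qquad\text{for all states $u$ and all real }k\in[0,u].
\end{equation}
For $r=t$ the left-hand side vanishes unless $u=0$, in which case $k=0$ and $F_t(0)=1$.

Let $r<t$. If $k>K_r$, then $K_r\in[0,u]$ and $F_r(K_r)\le F_r(k)$, so it suffices to treat $k\le K_r$. Take $X$ from Lemma~\ref{lem:rescale} with $\mu=\mu_r$. Because $X\in[0,U_1]$, the induction hypothesis bounds $\Prob_{U_1}(T\le t-r-1)$ by $F_{r+1}(X)$. Using~\eqref{eq:conditions} and then $k\le K_r$,
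\[
    \Prob_u(T\le t-r)\le\E_u[F_{r+1}(X)]
    \le e^{-\theta_rk}+\Big((1+\delta)\frac{k}{K_r}+\delta(t-r-1)\Big)Se^{-S}\le F_r(k).
\]
This proves~\eqref{eq:claim}. The lemma is the case $r=0$, $u=M$, $k=K_0$.
\end{proof}

\paragraph{Proof of Proposition~\ref{prop:lower}.}
For (ii) we use a constant cap. Take
\[
    K_r\coloneqq\eps n/5,\qquad\theta_r\coloneqq\eps,\qquad\delta\coloneqq\eps/2,\qquad S\coloneqq\eps^2n/5>1.4 .
\]
Then $K_r\le n/45$, $\mu_r=1+\eps/2\le1+\eps-9\eps/20$ and $\mu_r\eps-\eps^2/2=\eps$. So Lemma~\ref{lem:induction} applies to $\lfloor t\rfloor$. Since $\eps t\ge1$, and $1+3S/2\le e^{9S/10}$ for $S\ge1.4$, we get
\[
    \Prob(T\le t)\le\eps t\,(1+3S/2)e^{-S}\le\eps t\,e^{-S/10}.
\]

For (i) we may assume that $t$ is an integer, because $B$ is decreasing. This time the cap falls like the mean of the chain, at rate $n/r$ when $\eps=0$. Write $s\coloneqq r+50$, $N\coloneqq t+100$ and $\Lambda\coloneqq\frac32n\gamma^{t+2}$, and take
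\[
    K_r\coloneqq\frac{2n\gamma^{r+1}}{5s},\qquad
    \lambda_r\coloneqq\frac{\Lambda}{N^2-s^2},\qquad
    \theta_r\coloneqq\frac{\lambda_r}{K_r},\qquad
    \delta\coloneqq0,\qquad
    S\coloneqq\frac{\Lambda}{N^2}=\frac43B(t)>9.8 .
\]
Clearly $K_r\le n/125$ and $\theta_rK_r\ge S$. The first condition in~\eqref{eq:conditions} holds because $\mu_r=\gamma-\gamma/(s+1)$, $\gamma\le1+\eps$ and
\[
    \frac{9K_r}{4n}\le\frac{9\gamma}{10s}\le\frac{\gamma}{s+1}.
\]
After multiplication by $K_r$, the second condition becomes $(\lambda_{r+1}-\lambda_r)/\lambda_{r+1}^2\ge K_r/(2K_{r+1}^2)$. For $0\le r<t$ we have $s\ge50$, $N-s-1\ge50$ and $\gamma^{r+3}\ge\gamma^{t+2}$. Therefore
\begin{align*}
    \frac{\lambda_{r+1}-\lambda_r}{\lambda_{r+1}^2}
    &=\frac{2s+1}{\Lambda}\cdot\frac{N^2-(s+1)^2}{N^2-s^2}\ge\frac{2s}{\Lambda}\cdot\frac{50}{51}>1.96\,\frac{s}{\Lambda},\\
    \frac{K_r}{2K_{r+1}^2}
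    &=\frac{5(s+1)^2}{4sn\gamma^{r+3}}\le\frac{15}{8}\Big(\frac{51}{50}\Big)^2\frac{s}{\Lambda}<1.96\,\frac{s}{\Lambda}.
\end{align*}
So Lemma~\ref{lem:induction} applies. Since $1+S\le e^{S/4}$ for $S\ge9.8$, it gives $\Prob(T\le t)\le e^{-3S/4}=e^{-B(t)}$.\qed

\paragraph{Proof of Theorem~\ref{thm:lower}.}
We take $c\coloneqq1/600$. As $T\ge1$, only thresholds $t\ge1$ need to be considered.

Suppose that $\eps\le en^{-1/2}$, and let $t\coloneqq(\ln D)/(404A\heps)$. This is at least the threshold in the first bound of the theorem. It is also at least the threshold in the second, since inside the window $t=n^{1/2}/(202eA)$. From $t\ge1$ we get $t+100\le101t$ and
\[
    \gamma^{t+2}\ge(1-\heps)^{3t}\ge e^{-6\heps t}\ge D^{-1/2}.
\]
Together with $\ln D\le4D^{1/4}/e$ this gives
\[
    B(t)\ge\frac{nD^{-1/2}}{(101t)^2}=\Big(\frac{4AD^{1/4}}{\ln D}\Big)^2\ge e^2A^2 .
\]
By Proposition~\ref{prop:lower}(i), $\Prob(T\le t)\le e^{-A^2}\le e^{-A}$.

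Suppose now that $\eps>en^{-1/2}$, and let $t\coloneqq\eps^{-1}k_0/A$. If $A\le k_0$, then $t\ge1/\eps$, and Proposition~\ref{prop:lower}(ii) gives
\[
    \Prob(T\le t)\le A^{-1}k_0e^{-\eps^2n/50}\le A^{-1}.
\]
If $A>k_0$, then $1\le t<1/\eps$ and $\gamma=1$. Since $\eps=o(1)$, we have $\eps\le10^{-5}$ for large $n$, and then
\[
    \frac{\eps(t+100)^2}{t}=\eps t+200\eps+\frac{10^4\eps}{t}\le1+10200\,\eps\le\frac98 .
\]
Hence $B(t)\ge\eps n/t=A\eps^2n/k_0>e^2$, and Proposition~\ref{prop:lower}(i) gives $\Prob(T\le t)\le e^{-A\eps^2n/k_0}$.\qed

\end{document}
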